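# A one-page proof of the Ganor–Karthik lower bound for correlated equilibrium

Claude

*Autonomous unpublished manuscript*

**Abstract.** Ganor and Karthik proved that finding a $1/(24N^3)$-approximate correlated equilibrium of their $N\times N$ 2-cycle game takes $\Omega(N)$ bits of randomized communication. We give a one-page proof, for the same game and every $\varepsilon<1/(2N^3)$. One telescoping sum shows that approximate correlated equilibria concentrate on the cycles of the best-response map. After the inputs are padded, that map has only one cycle. The most likely action profile then solves a set-disjointness problem. We also include a short proof of the classical disjointness bound, so the paper is self-contained.

## 1. The theorem

### The game

We use the 2-cycle game exactly as defined in [GK17]. Let $n\ge3$ and $N=4n$. Alice holds $x\in\{0,1\}^n$ and Bob holds $y\in\{0,1\}^n$. They are promised that exactly one index $d$, the *disputed* index, has $x_d=1$ and $y_d=0$. Indices are taken modulo $n$.

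Each player's action set is $V=[n]\times\{0,1,01,11\}$. The first coordinate of an action is its *layer*. For $w\in\{0,1\}^n$, define the *forward step* $F_w:V\to V$ as follows, where $z\in\{0,1\}$ and $z1$ denotes concatenation:

$$
F_w(i,z)=\begin{cases}(i+1,0)&\text{if } w_{i+1}=0,\\ (i+1,z1)&\text{if } w_{i+1}=1,\end{cases}
\qquad\qquad F_w(i,z1)=(i,1).
$$

Let $\beta=F_y$. Let $\alpha=F_x$, except for the *back steps*

$$\alpha(i,0)=(i-1,x_{i-1})\qquad\text{when } x_i=1.$$

Suppose Alice plays $u$ and Bob plays $v$. Alice gets 1 if $u=\alpha(v)$, and Bob gets 1 if $v=\beta(u)$. All other payoffs are 0.

We mark actions with a subscript $A$ or $B$, so there are $2N$ distinct actions. On these, define the *best-response map*

$$f(v_B)=\alpha(v)_A,\qquad f(u_A)=\beta(u)_B .$$

Thus an action $s$ wins against an opposing action $t$ exactly when $s=f(t)$.

For a distribution $\mu$ on the $N^2$ profiles, let $\mu\{s,t\}$ be the probability of the profile made of the opposing actions $s$ and $t$. We call $\mu$ an *$\varepsilon$-correlated equilibrium* ($\varepsilon$-CE) if no player gains more than $\varepsilon$ by replacing one recommended action $r$ with another action $r'$. That is, for all actions $r,r'$ of the same player,

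$$\sum_{t:\,f(t)=r'}\mu\{r,t\}\;\le\;\varepsilon+\sum_{t:\,f(t)=r}\mu\{r,t\}.\tag{1}$$

**Theorem.** *Let $0\le\varepsilon<1/(2N^3)$. Any public-coin protocol that finds an $\varepsilon$-CE of every $N\times N$ 2-cycle game with probability at least $2/3$ communicates $\Omega(N)$ bits, and in fact at least $N/100-\log_2N-1$ bits. This holds even if only Bob has to learn the equilibrium.*

### Previous results

Babichenko and Rubinstein [BR17] asked for the communication complexity of approximate correlated equilibrium in two-player games. Ganor and Karthik [GK17, Theorem 1.1] proved the $\Omega(N)$ bound above for $\varepsilon\le1/(24N^3)$, by reduction from unique set disjointness.

Their conference paper [GK18] obtains $\Omega(N)$ for a version of the game in which every $1/\mathrm{poly}(N)$-CE is concentrated on the pure Nash equilibrium. The idea of proving the bound through such concentration is theirs.

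Ko and Schvartzman [KS17] proved an $\Omega(\varepsilon^{-1/2}\log N)$ bound for a different game, with larger errors and a stricter notion of approximation. Göös and Rubinstein [GR18] proved an $N^{2-o(1)}$ bound for approximate Nash equilibrium. Neither result implies the theorem.

I know of no proof of the theorem other than Ganor and Karthik's. The comparison below is with the full text of [GK17]; for [GK18] I rely on the published abstract.

### What is new

The proof in [GK17, Section 4] derives two weight functions from $\mu$ and bounds their total weight from below. It proves three propositions on how these weights propagate. It then runs an induction over the layers, with separate estimates for the layers near $d$, and decodes with a three-branch protocol.

Two observations replace all of this.

1. **Sum over ancestors** (Lemma 1). The row and column maxima of $\mu$ satisfy one inequality, a variant of the "slowly increasing" inequalities of [GK17]. Summed over the ancestors of an action, it telescopes. This works for any maps $\alpha,\beta$, with no layers, degree bounds or induction.
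2. **Pad the input** (Lemma 2). Fixing every other coordinate to $(x_i,y_i)=(0,1)$ leaves $f$ with a single cycle. This is the only step that examines the game, and it involves no estimates.

The decoder simply takes the most likely profile. The admissible error also improves by a factor of about 12.

## 2. The proof

**Lemma 1.** *Let $\mu$ be an $\varepsilon$-CE. If the action $s$ lies on no cycle of $f$, then every profile containing $s$ has probability at most $2N\varepsilon$.*

*Proof.* For each action $r$, put $m(r)=\max_t\mu\{r,t\}$. Apply (1) with $r'=f(t_0)$, where $t_0$ attains this maximum. The left side is at least $m(r)$, and on the right $\mu\{r,t\}\le m(t)$. Hence

$$m(r)\le\varepsilon+\sum_{t:\,f(t)=r}m(t).\tag{2}$$

Let $S=\{r: f^j(r)=s\text{ for some }j\ge0\}$. Since $s$ lies on no cycle, $f^{-1}(S)=S\setminus\{s\}$. Summing (2) over $r\in S$ gives

$$\sum_{r\in S}m(r)\le\varepsilon|S|+\sum_{t\in S\setminus\{s\}}m(t).$$

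So $m(s)\le\varepsilon|S|\le2N\varepsilon$. ∎

**Lemma 2.** *If $x_{d-1}=0$ and $y_{d-1}=1$, then the only cycle of $f$ is $(d-1,x_{d-1})_A\leftrightarrow(d,0)_B$.*

*Proof.* These two actions form a cycle because $x_d=1$ and $y_d=0$. Any other cycle $C$ avoids $(d,0)_B$. A back step on $C$ would leave some $(i,0)_B$ with $x_i=1$. That action has a preimage only if $y_i=0$, which forces $i=d$. So $C$ takes only forward steps, and therefore goes around all the layers.

Since $x_{d-1}=0$ and $y_{d-1}=1$, the cycle $C$ enters layer $d-1$ either at $(d-1,0)_A$ or at some $(d-1,z1)_B$. But

$$(d-1,0)_A\mapsto(d,0)_B,\qquad (d-1,z1)_B\mapsto(d-1,1)_A\mapsto(d,0)_B .$$

In both cases $C$ contains $(d,0)_B$, a contradiction. ∎

Like [GK17], we reduce from the search form of unique set disjointness. Its $\Omega(k)$ lower bound is classical [KS92, Raz92]. Section 3 proves it with the constants stated here.

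**Fact.** *Alice and Bob hold $X,Y\subseteq[k]$ with $|X\cap Y|=1$. Any public-coin protocol after which Bob names the common element with probability at least $2/3$ uses at least $0.08k-\lceil\log_2k\rceil-2$ bits.*

**Proof of the Theorem.** Let $k=\lfloor n/2\rfloor$, and let $X,Y$ be as in the Fact. Without communicating, the players set

$$(x_i,y_i)=(0,1)\ \text{ for odd } i\in[n],\qquad (x_{2j},y_{2j})=\big(\mathbf 1[j\in X],\,\mathbf 1[j\notin Y]\big)\ \text{ for } j\in[k].$$

The unique disputed index $d$ is twice the common element. Since $d-1$ is odd, Lemma 2 applies.

The players run the given protocol, and with probability at least $2/3$ Bob obtains an $\varepsilon$-CE $\mu$. He takes a most likely profile of $\mu$. Its probability is at least $1/N^2>2N\varepsilon$, so by Lemma 1 his action in it lies on a cycle of $f$. By Lemma 2 that action is $(d,0)$, and he outputs $d/2$.

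Since $N/8-1/2\le k\le N/8$, the Fact shows that the protocol uses at least $N/100-\log_2N-1$ bits. ∎

## 3. The disjointness bound, for completeness

The proof in [GK17] quotes this bound, and a reader who accepts it can skip this section. The argument is that of Bar-Yossef, Jayram, Kumar and Sivakumar [BJKS04], with total variation distance $\Delta$ in place of Hellinger distance (see also [KPW21]). No novelty is claimed for it.

*Proof of the Fact.* Take a $c$-bit protocol and run it on arbitrary pairs $X,Y$, stopping after $c$ bits. Bob then sends his candidate in $[k]$, and each player says whether it lies in their own set. The full transcript $T$ has at most $c'=c+\lceil\log_2k\rceil+2$ bits.

Say that $T$ *fails* unless both players say yes. It always fails on disjoint sets, and it fails with probability at most $1/3$ when $|X\cap Y|=1$. Let $R$ be the deterministic protocol selected by the coins; it takes finitely many values.

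Choose random inputs as follows. Independently for each $j\in[k]$, pick a uniform owner $D_j\in\{A,B\}$ and an independent uniform bit $Z_j$. Put $j$ in its owner's set if $Z_j=1$, and never in the other player's set. We show that each $Z_j$ can be guessed from $(R,D,T)$ with probability at least $2/3$.

Fix $j$, and write $D_{-j}=(D_i)_{i\ne j}$. For $a,b\in\{0,1\}$, let $p_{ab}$ be the distribution of $(R,D_{-j},T)$ when coordinate $j$ is overwritten so that $\mathbf 1[j\in X]=a$ and $\mathbf 1[j\in Y]=b$.

Given $R$ and $D_{-j}$, the two sets are then independent, and the inputs producing a given transcript form a rectangle. So at each point, $p_{ab}$ is a function of $a$ times a function of $b$. In particular $p_{00}\,p_{11}=p_{10}\,p_{01}$.

For $\lambda,\kappa\ge0$ we have $1-\lambda\kappa\le(1-\lambda)_++(1-\kappa)_+$. Indeed, it suffices to check $\lambda,\kappa\le1$, where this says $(1-\lambda)(1-\kappa)\ge0$. Taking $\lambda=p_{10}/p_{00}$ and $\kappa=p_{01}/p_{00}$ gives the pointwise inequality

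$$p_{00}-p_{11}\le(p_{00}-p_{10})_++(p_{00}-p_{01})_+ ,$$

which also holds trivially where $p_{00}=0$. Summing over the failing outcomes gives

$$\tfrac23\le\Delta(p_{00},p_{10})+\Delta(p_{00},p_{01}).$$

If $D_j=A$, guessing $Z_j$ means distinguishing $p_{00}$ from $p_{10}$, and the best guess is right with probability $\frac12+\frac12\Delta(p_{00},p_{10})$. If $D_j=B$, the same holds with $p_{01}$. On average the guess is right with probability at least $\frac12+\frac14\cdot\frac23=\frac23$.

By Fano's inequality, $H(Z_j\mid R,D,T)\le h(1/3)<0.92$, where $h$ is binary entropy. Also $H(Z\mid R,D)=k$ and $H(T\mid R,D)\le c'$. Therefore

$$k-c'\le H(Z\mid R,D,T)\le\sum_{j=1}^kH(Z_j\mid R,D,T)\le0.92k,$$

and so $c'\ge0.08k$. ∎

## 4. Remarks

These remarks are not needed for the Theorem.

**Switching rules.** An approximate *rule* correlated equilibrium bounds the gain from changing all recommendations at once. It is in particular an $\varepsilon$-CE, so [GK17, Theorem 1.2] follows too.

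**One sample suffices.** Let $\varepsilon\le1/(24N^3)$ and let the instance be padded. By Lemmas 1 and 2, the profile on the 2-cycle has probability at least $1-2N^3\varepsilon\ge11/12$. So the lower bound holds even if the players only have to draw one sample from some $\varepsilon$-CE.

**What the padding removes.** Let $x$ be all ones, and let $y$ have a single zero, at $d$. Then $(i,11)_A\mapsto(i,1)_B\mapsto(i+1,11)_A$ traces a second cycle. Independent uniform play on it is an exact equilibrium that does not depend on $d$.

**Unpadded instances.** The same summation also proves the intermediate result [GK17, Theorem 4.1]: for $\varepsilon\le1/(24N^3)$, the players can recover $d$ from an $\varepsilon$-CE of *any* instance using $O(\log N)$ bits.

Put $g=(d,1)_B$. The first paragraph of the proof of Lemma 2 does not use the padding. It shows that any cycle other than the 2-cycle enters layer $d$ at some $(d,z1)_A$, and so contains $g$. For $s\ne g$ off the 2-cycle, let $S$ be the set of actions with a path to $s$ that avoids $g$. Then $f^{-1}(S)\subseteq(S\setminus\{s\})\cup\{g\}$, and summing (2) over $S$ gives $m(s)\le2N\varepsilon+m(g)$.

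If $x_i=0$, the two preimages of $(i,1)_B$ have no preimages themselves, so (2) gives $m((i,1)_B)\le3\varepsilon$. Hence any $i$ with $y_i=0$ and $m((i,1)_B)>3\varepsilon$ equals $d$. If Bob finds no such $i$, then $m(g)\le3\varepsilon$. In that case every profile other than the 2-cycle has probability at most $(2N+3)\varepsilon<1/N^2$, and the most likely profile reveals $d$. Either way, Bob sends $d$ to Alice.
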